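# Frequency combs for all times in nonlinear Schrödinger equations with resonant potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear Schrödinger equations (NLSEs) with equidistant linear spectra produce comb-like power spectra in simulations. The existing explanation is perturbative and assumes that high modes stay exponentially small. We prove that, at weak nonlinearity $g$, the comb persists for infinite time, without assuming exponential decay or spherical symmetry. The spectrum at distance $\delta$ from the teeth is $O(e^{-c\delta/|g|})$. This exponential form is optimal, and the side teeth have height of order $|g|$ for an open set of data. A one-dimensional trap produces a weakly nonlinear comb if and only if its eigenvalues lie in an arithmetic progression. Two further results hold in the harmonic trap at arbitrarily large coupling. Sufficiently broad random waves keep their comb for exponentially long times. Every repulsive finite-energy solution, after almost any displacement, has an exact spectral line, and for the 2D cubic and 1D quintic equations a dense set of data has exact lines at all nonzero even integers.

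## I. Introduction

The temporal power spectrum is a standard test of ergodic behavior in nonlinear wave systems. Integrable dynamics produces sharp lines, while non-integrable dynamics is expected to fill the frequency axis. The Gross–Pitaevskii equation (GPE) in a harmonic-oscillator (HO) trap fits neither description. Bland *et al.* [1] found quasi-discrete spectra in simulations of a trapped dark soliton. Biasi, Evnin and Malomed [2] then showed numerically that random waves produce evenly spaced spikes in many NLSEs with equidistant linear eigenvalues.

Reference [2] also gives an analytical account for weak nonlinearity. It postulates exponential decay of the mode amplitudes, bounds the first-order source terms, and argues qualitatively about higher orders. It gives no bound on the spectrum between the spikes. It also leaves open whether the comb erodes at long times, when power-law tails are expected to develop.

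The closest rigorous work concerns averaging. Resonant systems approximate the trapped NLSE over times of order $1/|g|$ [3,4]. Averaging with exponentially small remainders, due to Neishtadt [5], has been extended to resonant wave equations [6] and to the trapped NLSE [7]. These results cover finite time spans and require the nonlinearity to be small in a Sobolev norm. To our knowledge, no bound on the power spectra of Refs. [1,2] has been proved.

We establish four results.

1. The valleys of the comb are exponentially empty for all times (Theorem 1). This covers all ten single-component NLSEs surveyed in Sec. V of Ref. [2], without the spherical symmetry imposed there.
2. In one dimension, commensurability of the eigenvalues is necessary and sufficient for a weakly nonlinear comb (Theorem 2).
3. In the HO trap, the random waves of Ref. [2] have a comb at any coupling of either sign, for exponentially long times, once enough modes are excited (Theorem 3).
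4. At every repulsive coupling, exact spectral lines obstruct a purely continuous spectrum (Theorem 4).

Our main tool is a factorial bound on repeated differences of the solution over one linear period. Such bounds, and the truncated logarithm used in Appendix B, appear in the discrete averaging of finite-dimensional maps by Gelfreich and Vieiro [8]. The passage from factorial bounds to exponential spectral tails is familiar from quantum heating estimates [9]. Here the bounds follow from an exact recursion that closes in norms controlled by conservation laws.

Section II sets up the problem. Section III treats weak nonlinearity, and Section IV treats large coupling. Section V verifies the required estimates for each class of equations, and Section VI discusses the scope of the results. The longer proofs are in the Appendices.

## II. Schrödinger equations with commensurate potentials

We consider, in $d$ dimensions,

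$$i\partial_t\psi=h\psi+g|\psi|^{p-1}\psi,\qquad h=-\tfrac12\nabla^2+V,\tag{1}$$

with $p\ge3$ odd, and write $q=p+1$, $q'=q/p$. After adding a constant we take $V\geq 0$. The operator $h$ has eigenvalues $E_n$ and real orthonormal eigenfunctions $f_n$. For the HO potential $V=|x|^2/2$ these are Hermite functions, and $n$ is a multi-index when $d>1$.

We write $U(t)=e^{-iht}$ and denote the spatial $L^r$ norm by $\|\cdot\|_r$. Inner products are antilinear in the first entry. The conserved mass and energy are

$$M=\|\psi\|_2^2,\qquad H=H_{\rm lin}+H_{\rm nl}=\langle\psi,h\psi\rangle+\frac{2g}{q}\|\psi\|_q^q .$$

The energy space $\Sigma$ has norm $\|u\|_\Sigma^2=\langle u,(1+h)u\rangle$. Unless stated otherwise, the constants $c,C>0$ depend only on $V,d,p$.

As in Ref. [2], we expand $\psi=\sum_n\alpha_n(t)f_ne^{-iE_nt}$ and study the occupations $I_n=|\alpha_n|^2$. Their spectra over a window of length $T$, and the total power in a set of frequencies $\Omega$, are

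$$\hat I_n(\omega,T)=\frac1T\int_0^TI_n(t)e^{i\omega t}dt,\qquad \mathcal P_T(\Omega)=\frac{T}{2\pi}\sum_n\int_\Omega|\hat I_n|^2d\omega .$$

**Definition.** *A potential is commensurate with period $\tau$ if $U(\tau)$ is a constant phase times $P$, where $P$ is the identity or a point reflection preserving $V$.*

If all $E_n$ lie in $E_0+a\mathbb Z$, one can take $\tau=2\pi/a$. For the HO potential we take $\tau=\pi$ and $Pu(x)=u(-x)$. The function

$$s(\omega)=2|\sin(\omega\tau/2)|$$

measures the distance from the lattice $(2\pi/\tau)\mathbb Z$, which is $2\mathbb Z$ for the HO.

We treat three classes of problems, each with its own measure $\varrho$ of the data.

- **(a)** The HO potential with $(d,p)=(1,3)$, $(1,5)$ or $(2,3)$, and $\varrho=\|\psi(0)\|_2$. The energy may be infinite.
- **(b)** The HO potential with $(d-2)p\le d+2$, and $\varrho=\|\psi(0)\|_\Sigma$. This includes the 3D cubic and quintic equations.
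- **(c)** Any commensurate, locally integrable potential on a finite or infinite open interval, with Dirichlet conditions and $\varrho=\|\psi(0)\|_\Sigma$. This includes the box and the potentials $V^{(1)},\dots,V^{(4)}$ of Ref. [2].

## III. The comb in the weakly nonlinear regime

### Exponentially empty valleys

**Theorem 1.** *In each of the classes (a)–(c), suppose that $0<\varepsilon:=|g|\varrho^{p-1}\le c$. Then the solution is global. With $A=C\varrho^2$ and $\kappa=C\varepsilon$, for every $T>0$ and every $\omega$ off the lattice,*

$$\sum_n|\hat I_n(\omega,T)|\le A\left[2e^{-s(\omega)/(2\kappa)}+\frac{4\tau}{T\,s(\omega)}\right].\tag{2}$$

*Moreover, for $0<s\le2$,*

$$\mathcal P_T\big(\{\omega:s(\omega)\ge s\}\big)\le A^2\left[2e^{-s/(2\kappa)}+\frac4s\sqrt{\frac\tau T}\right]^2 .\tag{3}$$

The last term in each bracket accounts for leakage from the finite window, which occurs even at $g=0$. As $T\to\infty$, the power in all valleys together, summed over all modes, is at most $4A^2e^{-s/\kappa}$. The teeth therefore have width $O(\varepsilon)$, however the mass is redistributed among the modes.

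To prove the theorem, define

$$Su(t)=U(-\tau)u(t+\tau),\qquad D=S-1,\qquad \mathcal KF(t)=\int_0^\tau U(-t')F(t+t')\,dt' .$$

Let $N(u_1,\dots,u_p)=u_1\bar u_2u_3\cdots u_p$ and $N(u)=|u|^{p-1}u$. Duhamel's formula reads $D\psi=-ig\mathcal KN(\psi)$. Since $S$ commutes with $\mathcal K$,

$$D^{m+1}\psi=-ig\,\mathcal K D^mN(\psi).\tag{4}$$

Commensurability enters through the identity $SN(u_1,\dots,u_p)=N(Su_1,\dots,Su_p)$. It gives the Leibniz rule

$$DN(u_1,\dots,u_p)=\sum_{i=1}^pN(Su_1,\dots,Su_{i-1},Du_i,u_{i+1},\dots,u_p).\tag{5}$$

Let $X$ be a space-time norm on time intervals of length $\tau$, invariant under time translations, phases and $P$. On a longer interval, $\|u\|_X$ denotes the supremum over subintervals of length $\tau$. We require that $v=\mathcal KN(u_1,\dots,u_p)$ satisfy

$$\max\Big(\|v\|_X,\ \sup_t\|v(t)\|_2\Big)\le\Gamma\prod_{i=1}^p\|u_i\|_X .\tag{6}$$

For scalar signals, put $\Delta f(t)=f(t+\tau)-f(t)$.

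**Lemma 1.** *Assume (6) and $\|\psi\|_X\le R$. Set $\kappa=(p-1)\Gamma|g|R^{p-1}$ and $A=\max(M,R^2)$. Then, for all $m\geq0$,*

$$\|D^m\psi\|_X\le R\,m!\,\kappa^m,\qquad \sum_n|\Delta^mI_n(t)|\le A\,m!\,\kappa^m .\tag{7}$$

*The bounds on $[t,t+\tau]$ use the solution only on $[t,t+(m+1)\tau]$.*

*Proof.* Let $x_m=\|D^m\psi\|_X$. Iterating (5) writes $D^mN(\psi)$ as a sum of $p^m$ terms. Their arguments are $S^{l_i}D^{j_i}\psi$, with $\sum_i j_i=m$ and $l_i+j_i\le m$. Equations (4) and (6) then give

$$x_{m+1}\le|g|\Gamma\sum_{j_1+\dots+j_p=m}\frac{m!}{j_1!\cdots j_p!}\,x_{j_1}\cdots x_{j_p}.$$

The same right-hand side bounds $\|D^{m+1}\psi(t)\|_2$.

With equality, this is the recursion for the derivatives at $\xi=0$ of the solution of $y'=|g|\Gamma y^p$, $y(0)=R$. That solution is $y=R(1-\kappa\xi)^{-1/(p-1)}$. By induction, and since $1/(p-1)\le\frac12$,

$$x_m\le R\,(\tfrac12)_m\kappa^m,\qquad \|D^m\psi(t)\|_2\le\sqrt A\,(\tfrac12)_m\kappa^m,$$

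where $(\cdot)_m$ is the rising factorial. This proves the first bound.

Since $I_n(t+\tau)=|\langle f_n,S\psi(t)\rangle|^2$, the Leibniz rule for two factors gives

$$\Delta^mI_n=\sum_{j=0}^m\binom mj\overline{\langle f_n,D^j\psi\rangle}\,\langle f_n,S^jD^{m-j}\psi\rangle .$$

The second bound follows from Cauchy–Schwarz in $n$ and the identity $\sum_j\binom mj(\frac12)_j(\frac12)_{m-j}=m!$. ∎

**Lemma 2.** *If the second bound in (7) holds for $0\le t\le T+\tau$ and $m\le2/\kappa$, then (2) and (3) hold.*

*Proof.* Suppress the index $n$ and put

$$F_j=\int_0^T\Delta^jI\,e^{i\omega t}dt,\qquad B_j=\Big(\int_T^{T+\tau}-\int_0^\tau\Big)\Delta^jI\,e^{i\omega t}dt .$$

A shift of the integration variable gives $F_{j+1}=(e^{-i\omega\tau}-1)F_j+e^{-i\omega\tau}B_j$. Wherever $s(\omega)\ge s$, it follows that

$$|F_0|\le s^{-m}|F_m|+\sum_{j<m}s^{-j-1}|B_j|.\tag{8}$$

Set $x=s/\kappa$, $c_j=j!/x^j$ and $m=\lfloor x\rfloor$. The sequence $c_j$ decreases to its minimum at $j=m$. Hence $\sum_{j<m}c_j\le2$, and $e^{x/2}=\sum_j2^{-j}/c_j\le2/c_m$.

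Summed over $n$, the quantities $|F_m|$ and $|B_j|$ are at most $TAm!\kappa^m$ and $2\tau Aj!\kappa^j$. Inserting these in (8) gives (2). By Plancherel, their norms in $L^2(d\omega/2\pi;\ell^2)$ are at most $\sqrt T Am!\kappa^m$ and $2\sqrt\tau Aj!\kappa^j$. This gives (3). ∎

Section V supplies, for each class, a norm satisfying (6) for which $\|\psi\|_X\le C\varrho$ on the whole time axis. This completes the proof of Theorem 1.

### Height and shape of the teeth

Empty valleys alone would be compatible with a single peak at $\omega=0$. To exhibit the other teeth, let $a=(x+\nabla)/\sqrt2$ and $W(z)=\exp(z\cdot a^\dagger-\bar z\cdot a)$ for $z\in\mathbb C^d$.

The operator $W(z)$ is a translation combined with multiplication by a phase, so it commutes with $N$. In the HO trap, $U(t)W(z)U(-t)=W(ze^{-it})$. Every solution therefore has displaced copies

$$\psi^z(t)=W(ze^{-it})\psi(t),\tag{9}$$

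which also solve (1). This is the well-known center-of-mass symmetry [10].

**Proposition 1.** *Consider the 1D cubic equation with the HO potential. Fix $z\ne0$, and let $\|\psi(0)-W(z)f_0\|_\Sigma\le\eta\le1$. For small $|g|$, all $k\ge1$ and all $T>0$,*

$$|\hat I_0(2k,T)|=\frac{|g|}{2k}\left[\frac{e^{-|z|^2}|z|^{2k}}{\sqrt{2\pi}\,4^kk!}+O\big(\eta+\sqrt{|g|}\big)\right]+O(1/T),$$

*with constants depending only on $z$.*

Any prescribed number of teeth thus have height of order $|g|$ as $T\to\infty$, on an open set of data independent of $g$. Their contrast with the valleys is exponentially large.

The exponential profile in Theorem 1 is optimal up to constants.

**Proposition 2.** *For the 2D cubic equation with the HO potential, the factor $e^{-s(\omega)/(2\kappa)}$ in (2) cannot be replaced by $\Phi(s(\omega)/\varepsilon)$ for any decreasing $\Phi$ that decays faster than every exponential.*

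### Which potentials produce a comb

**Theorem 2.** *Let $d=1$ and $p=3$. Let $V\ge0$ be locally integrable on an open interval, with discrete Dirichlet spectrum. The following are equivalent.*

*(i) The eigenvalues $E_n$ lie in an arithmetic progression.*

*(ii) There is $a>0$ such that $\int_{\mathbb R}\phi I_n\,dt=o(g)$ as $g\to0$, for every $n$, every $\psi(0)\in\Sigma$, and every Schwartz function $\phi$ whose Fourier transform has compact support disjoint from $a\mathbb Z$.*

So either some lattice has exponentially empty valleys, or every lattice already fails at first order in $g$. Both propositions and Theorem 2 are proved in Appendix A.

## IV. Results at large coupling

### Random waves

In class (a), define

$$\|u\|_*=\Big(\int_0^\pi\|U(t)u\|_q^q\,dt\Big)^{1/q}.$$

Its $q$th power is, up to a factor, the Hamiltonian of the resonant system [3,4]. The norm is invariant under $U(t)$ and satisfies $\|u\|_*\le C\|u\|_2$. It can be very small at unit mass, and it alone is enough to control the comb.

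**Theorem 3.** *In class (a), let $g$ and $M$ be arbitrary, and suppose that*

$$0<\varepsilon_*:=|g|\,\|\psi(0)\|_*^{p-1}\le c .$$

*Then the solution exists up to time $T_*=e^{c/\varepsilon_*}$, and $\|\psi(t)\|_*=(1+O(\varepsilon_*))\|\psi(0)\|_*$ throughout. The bounds (2) and (3) hold for all $T\le T_*$, with $A=CM$ and $\kappa=C\varepsilon_*$.*

The proof is in Appendix B.

**Corollary.** *In class (a), let $M=1$. Let the $\alpha_n(0)$ have independent uniform phases and fixed moduli satisfying*

$$|\alpha_n(0)|^2\le K\mathcal N^{-d}e^{-E_n/\mathcal N}.\tag{10}$$

*With probability at least $1-\eta$,*

$$\varepsilon_*\le C_{K,\eta}\,|g|\,\mathcal N^{-\gamma},\qquad \gamma=\frac{d(p-1)^2}{4(p+1)} .$$

*Proof.* Let $v(x)=\sum_n|\alpha_n(0)|^2f_n(x)^2$, so that $\int v=1$. Mehler's formula gives $\sum_ne^{-E_n/\mathcal N}f_n^2\le(\mathcal N/2\pi)^{d/2}$, and hence $v\le K(2\pi\mathcal N)^{-d/2}$. Pairing the random phases gives

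$$\mathbb E|U(t)\psi(0)|^q\le(q/2)!\,v^{q/2}.$$

Thus $\mathbb E\|\psi(0)\|_*^q\le C_K\mathcal N^{-d(p-1)/4}$, and Markov's inequality finishes the proof. ∎

The exponent $\gamma$ is $1/4$ for the 1D GPE, $1/2$ for the 2D GPE and $2/3$ for the 1D quintic equation.

The 1D inputs of Ref. [2] have amplitudes uniform on $[0,1]$, damped by $e^{-\beta(n-\mathcal N)}$ for $n>\mathcal N$, and are then normalized. Before normalization their mass exceeds $\mathcal N/4$ with probability tending to one. In that event they satisfy (10) with $K=4e^2$, provided $2\beta\mathcal N\ge1$.

At any fixed $g$ and large $\mathcal N$, these waves therefore have teeth of width $O(|g|\mathcal N^{-\gamma})$ up to times $\exp(c\mathcal N^\gamma/|g|)$. This includes focusing equations far above the critical mass, where the theorem also excludes collapse over that period.

### Exact lines in the fully nonlinear regime

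We say that a bounded signal $f$ has a *line* at $\omega$ if

$$\limsup_{T\to\infty}\Big|\frac1T\int_0^Tfe^{i\omega t}dt\Big|>0 .$$

A line corresponds to a $\delta$-peak in the infinite-time spectrum.

For $p=1+4/d$, the HO equation has a breathing symmetry [11] in addition to (9). For $0<b<1$, let

$$\lambda(t)^{-2}=\sum_{k\in\mathbb Z}b^{|k|}e^{2ikt},\qquad \sigma(t)=\int_0^t\lambda^{-2}dt',$$

$$L_tu(x)=\lambda^{-d/2}e^{i\dot\lambda|x|^2/(2\lambda)}u(x/\lambda).$$

Then $\ddot\lambda+\lambda=\lambda^{-3}$, and for every $\theta\in\mathbb R$ the function

$$\psi_\theta(t)=L_t\,\psi(\sigma(t)+\theta)\tag{11}$$

solves (1) whenever $\psi$ does.

**Theorem 4.** *Consider the HO potential with $(d-2)p<d+2$ and any $g>0$. Let $\psi$ be any nonzero finite-energy solution.*

*(i) For almost every $z$, the occupation $I_0$ of $\psi^z$ has a line at $\omega=2$.*

*(ii) Let $(d,p)=(2,3)$ or $(1,5)$, and fix $0<b<1$. For all but countably many $\theta$, and then for almost every $z$, the occupation $I_0$ of $(\psi_\theta)^z$ has a line at every nonzero even integer.*

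The solution (11) passes through $L_t\psi(0)$ when $\sigma(t)=-\theta$, and lines do not depend on the time origin. Letting $b,z\to0$ shows that the data with the full set of lines in (ii) are dense in $\Sigma$.

It is well known that these symmetries make the center of mass and the width oscillate forever [10,11]. The symmetries alone do not force lines in the occupations, which are constant at $g=0$. The proof in Appendix C combines them with a virial inequality, which shows that repulsion sustains coherence between different levels.

## V. Estimates for the individual equations

We now verify (6) and the global bound $\|\psi\|_X\le C\varrho$. For the HO potential, Mehler's formula and interpolation give

$$\|U(t)u\|_q\le(2\pi|\sin t|)^{-\mu}\|u\|_{q'},\qquad\mu=d\Big(\frac12-\frac1q\Big).\tag{12}$$

In classes (b) and (c), the conservation laws and the Sobolev inequality give

$$\|\psi(t)\|_\Sigma^2\le\varrho^2+C|g|\big(\varrho^q+\|\psi(t)\|_\Sigma^q\big).$$

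For small $\varepsilon$, continuity then implies that, as long as the solution exists,

$$\|\psi(t)\|_\Sigma\le2\varrho .\tag{13}$$

**1) Class (a).** Take $X=L^q_{t,x}$. In all three cases $\mu\le2/q$. For an interval $\mathcal J$ of length at most $2\pi$,

$$\Big\|\int_{\mathcal J}\|U(t-t')F(t')\|_q\,dt'\Big\|_{L^q(\mathcal J)}+\Big\|\int_{\mathcal J}U(-t')F(t')\,dt'\Big\|_2\le C\|F\|_{L^{q'}(\mathcal J\times\mathbb R^d)} .\tag{14}$$

The first term is bounded using (12) and the Hardy–Littlewood–Sobolev inequality. The bound for the second follows by expanding its square, and its dual is $\|u\|_*\le C\|u\|_2$.

Hölder's inequality now gives (6). It also makes Duhamel's map a contraction on a ball of radius $C\varrho$ in $X$. Mass conservation allows this step to be repeated indefinitely.

**2) Class (b), with $(d-2)p<d+2$.** Take $X=L^\infty_tL^q_x$. Now $\mu<1$, so $\Gamma_0=\int_0^\pi(2\pi\sin t)^{-\mu}dt$ is finite. Using (12), and expanding the square for the $L^2$ bound, we obtain (6) with $\Gamma=\max(\Gamma_0,\sqrt{\pi\Gamma_0})$.

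The equation is locally well posed in $\Sigma$ and conserves $M$ and $H$. Its solutions continue as long as their $\Sigma$ norm is bounded [12]. Equation (13) therefore gives the global bound.

For the 1D GPE, the inequality $\sin t\ge2t/\pi$ on $[0,\pi/2]$ gives $\Gamma<3$. Thus (2) and (3) hold for every $g\neq0$ with the explicit constants

$$\kappa=6|g|R^2,\qquad A=\max(M,R^2),\qquad R=\sup_t\|\psi(t)\|_4 .$$

**3) Class (b), with $(d-2)p=d+2$.** Take

$$\|u\|_X=\sum_{B\in\{1,x_j,\partial_j\}}\big(\|Bu\|_{L^\infty_tL^2_x}+\|Bu\|_{L^2_tL^q_x}\big).$$

Place the factor on which $B$ acts in $L^2_tL^q_x$, and the other factors in $L^\infty_tL^q_x$ by the Sobolev inequality. This gives

$$\|BN(u_1,\dots,u_p)\|_{L^2_tL^{q'}_x}\le C\prod_i\|u_i\|_X .$$

On bounded time intervals, the endpoint Strichartz estimates [13] bound the linear flow on $L^2$, and Duhamel integrals of sources in $L^2_tL^{q'}_x$, in the space $L^\infty_tL^2_x\cap L^2_tL^q_x$. They apply to $\mathcal K$ because, for $t\in[t_0,t_0+\pi]$,

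$$\mathcal KF(t)=\int_t^{t_0+\pi}U(t-t')F(t')\,dt'+\int_{t_0}^tU(t-t')SF(t')\,dt' .$$

Commuting $x_j$ or $\partial_j$ through $U(t-t')$ only mixes these two operators, with trigonometric coefficients that separate in $t$ and $t'$. This proves (6) and yields a contraction on each period. The resulting solutions conserve $M$ and $H$ [14], so (13) allows iteration.

**4) Class (c).** Take $X=L^\infty_t\Sigma$. In one dimension $\|u\|_\infty\le C\|u\|_\Sigma$, so the product rule makes $\Sigma$ an algebra. Since $U(t)$ is an isometry of $\Sigma$, we obtain (6) and local existence. Equation (13) gives the global bound. This argument does not use commensurability.

## VI. Discussion

At weak nonlinearity, the comb of Ref. [2] is permanent. Theorem 1 allows any spreading among the modes, so power-law tails cannot erode it. The theorem applies equally to regular and chaotic trajectories. A comb therefore constrains the spectrum without implying that the slow dynamics is close to integrable.

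The box illustrates the converse point. Odd reflection turns its defocusing cubic equation into the periodic NLSE, whose finite-energy solutions are almost periodic in time [15]. The apparently continuous box spectra of Refs. [1,2] must therefore consist of unresolved lines.

Part of the strongly nonlinear problem remains open. Theorem 3 allows arbitrarily large $|g|$, but the broad random waves to which it applies have a small ratio $H_{\rm nl}/H_{\rm lin}$. Theorem 4 has no such restriction, but it does not bound the valleys. Neither explains the shifted spikes observed in Ref. [2] when that ratio is near $0.4$. We have also not treated the two-component and anti-de Sitter models considered there.

## Appendix A: Teeth, optimality and the converse

For the cubic equation,

$$\dot I_0=gJ(\psi),\qquad J(u)=2\,{\rm Im}\big(\langle u,f_0\rangle\langle f_0,N(u)\rangle\big).\tag{A1}$$

In one dimension, $J$ is phase invariant and Lipschitz on bounded subsets of $\Sigma$. For the HO we also use

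$$\langle f_0,W(z)u\rangle=e^{-|z|^2/2}\sum_n\frac{(-\bar z)^n}{\sqrt{n!}}\langle f_n,u\rangle.\tag{A2}$$

**Proof of Proposition 1.** The solution $\chi(t)=W(-ze^{-it})\psi(t)$ starts within $O(\eta)$ of $f_0$ in $\Sigma$. Conservation of $H-M/2$ gives

$$\sum_nn|\langle f_n,\chi(t)\rangle|^2=O(\eta^2+|g|).$$

Together with mass conservation, this keeps $\chi(t)$ within $O(\eta+\sqrt{|g|})$ of a phase multiple of $f_0$. Uniformly in time, therefore,

$$J(\psi(t))=J\big(W(ze^{-it})f_0\big)+O\big(\eta+\sqrt{|g|}\big).$$

The Hermite generating function gives $\sum_n y^n\langle f_n,f_0^3\rangle/\sqrt{n!}=(2\pi)^{-1/2}e^{-y^2/4}$. By (A2),

$$J\big(W(ze^{-it})f_0\big)=\frac{2e^{-|z|^2}}{\sqrt{2\pi}}\,{\rm Im}\exp\big(-\bar z^2e^{2it}/4\big).$$

The coefficient of $e^{-2ikt}$ has modulus $e^{-|z|^2}|z|^{2k}/(\sqrt{2\pi}\,4^kk!)$. Integration by parts gives

$$\frac1T\int_0^T\dot I_0e^{2ikt}dt=-2ik\hat I_0(2k,T)+O(1/T),$$

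and (A1) yields the claim. ∎

**Proof of Proposition 2.** We use a member of the family of resonant solutions found in Ref. [16]. In the slow time $\xi=gt/(2\pi)$, the resonant system is

$$i\partial_\xi u=\mathcal T(u)=2\int_0^\pi U(-t)N(U(t)u)\,dt .$$

We need two facts from Ref. [3]. First, $\mathcal T$ commutes with phases and with the unitary group generated by $\nabla^2$ and $|x|^2$. Second, if $u$ is a solution bounded in Schwartz space and $\psi(0)=u(0)$, then $\|U(-t)\psi(t)-u(\xi)\|_2\to0$ as $g\to0$, uniformly on bounded intervals of $\xi$.

Let $e_n=\pi^{-1/2}\mathsf L_n(|x|^2)e^{-|x|^2/2}$ be the radial modes, where $\mathsf L_n$ are Laguerre polynomials. The couplings $2\pi\int e_ne_me_ke_l$ for indices $0000$, $0101$, $1111$, $2011$ are $1,\frac12,\frac12,\frac14$. Put $G=(17-h-|x|^2)/8$, so that

$$8Ge_n=(15-4n)e_n+(n+1)e_{n+1}+ne_{n-1}.$$

For $u(0)=e_0+e_1$ we find

$$\mathcal T(u(0))=2e_0+\tfrac32e_1+\tfrac14e_2=Gu(0).$$

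By the symmetry of $\mathcal T$, the solution is $u(\xi)=e^{-i\xi G}u(0)$.

The state $e^{i\xi G}e_0$ is proportional to $\sum_nw^ne_n$, where $w'=\frac i8(1-4w+w^2)$ and $w(0)=0$. With $\vartheta=\sqrt3\,\xi/8$, this gives $w=i\sin\vartheta/(\sqrt3\cos\vartheta+2i\sin\vartheta)$. Hence

$$|\langle e_0,u(\xi)\rangle|^2=(1-|w|^2)|1+w|^2=\frac{9(1+2\sin^2\vartheta)}{(3+\sin^2\vartheta)^2}.\tag{A3}$$

Suppose the improved bound held. Apply it at the $j$th harmonic of (A3), $\omega=\sqrt3\,jg/(8\pi)$, with $T=K/g$. Here $\varepsilon=2g$, so $s(\omega)/\varepsilon\to\sqrt3j/16>j/10$ as $g\to0^+$.

Letting $g\to0^+$ and then $K\to\infty$ bounds the $j$th Fourier coefficient of (A3) by $C\Phi(j/10)$. The function (A3) would then be entire in $\vartheta$. It has poles at $\sin^2\vartheta=-3$, a contradiction. ∎

**Proof of Theorem 2.** Assume (i), with $E_n\in E_0+a\mathbb Z$ and $\tau=2\pi/a$. Dividing the Fourier transform of $\phi$ by the symbol of $(\Delta^*)^2$ writes $\phi=(\Delta^*)^2\phi_2$ with $\phi_2$ Schwartz. Lemma 1 then gives $\int\phi I_n=\int\phi_2\Delta^2I_n=O(g^2)$.

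Assume (ii). Take $\psi(0)=f_0+f_n$ with $n\geq1$, and put $\omega_n=E_n-E_0>0$. By Sec. V, $J(\psi(t))$ is bounded uniformly in $t$ and in small $g$. As $g\to0$, it converges locally uniformly to

$$J(U(t)\psi(0))=-2\sin(\omega_nt)\int f_0f_n(f_0^2+f_n^2)\,dx-2\sin(2\omega_nt)\int f_0^2f_n^2\,dx .$$

The last integral is positive, since the eigenfunctions have isolated zeros.

Suppose that $2\omega_n\notin a\mathbb Z$. Choose a Schwartz function $\phi_1$ whose Fourier transform is nonzero at $2\omega_n$ and supported in a sufficiently small neighborhood of it. For $\phi=\phi_1'$,

$$\frac1g\int\phi I_0\,dt=-\int\phi_1J(\psi)\,dt .$$

By dominated convergence the right side has a nonzero limit, which contradicts (ii). Hence every $E_n$ lies in $E_0+(a/2)\mathbb Z$. ∎

## Appendix B: Long-time control of $\|\psi\|_*$

We prove Theorem 3. In this appendix $\varrho=\|\psi(0)\|_*$, $\varepsilon=\varepsilon_*$ and $X=L^q_{t,x}$.

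**Short times.** Suppose that $\|\psi(t_0)\|_*\le3\varrho$. By (14), Duhamel's map on $[t_0,t_0+\pi]$ is a contraction on the ball of radius $R=4\varrho$ in $X$, whatever the mass. The solution is continuous in $L^2$, and

$$\psi(t)-U(t-t_0)\psi(t_0)=O(\varepsilon\varrho)\quad\text{in }X\text{ and in }L^\infty_tL^2_x .\tag{B1}$$

Thus $\|\psi\|_*$ changes by $O(\varepsilon\varrho)$ per period. Whenever $\|\psi(t)\|_*\le2\varrho$, the solution continues for a further time $c_1/\varepsilon$ with $\|\psi\|_X\le R$. Lemma 1 applies there with $\kappa=C\varepsilon$.

Choose $m=\lfloor c_2/\varepsilon\rfloor$, with $c_2$ small enough that

$$(m+2)\pi\le c_1/\varepsilon,\qquad m\kappa\le1/(20e).$$

The next two steps hold at any time $t$ with $\|\psi(t)\|_*\le2\varrho$.

**An almost conserved quantity.** Let

$$\ell(y)=\sum_{j=1}^m\frac{(-1)^{j-1}}jy^j,\qquad\tilde\ell(y)=\frac{\ell(y)}y,\qquad Q(t)=\|\psi(t)\|_q^q,$$

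and define

$$\mathcal E(t)=-\frac1g{\rm Im}\langle\psi(t),\ell(D)\psi(t)\rangle-\frac{p-1}{q}\int_t^{t+\pi}\tilde\ell(\Delta)Q\,dt' .$$

The function $\ell(D)\psi$ solves the linear equation with source $g\ell(D)N(\psi)$. Therefore

$$\dot{\mathcal E}={\rm Re}\langle\psi,\ell(D)N(\psi)\rangle-{\rm Re}\langle N(\psi),\ell(D)\psi\rangle-\frac{p-1}q\,\ell(\Delta)Q .\tag{B2}$$

The formula for the derivative of the inner product is immediate for smooth data and sources. By (14), it extends in integrated form to $L^2$ data and $L^{q'}_{t,x}$ sources.

For a real polynomial $F(y_1,\dots,y_q)$, let $\{F\}$ be the function of time obtained by replacing each monomial $y_1^{j_1}\cdots y_q^{j_q}$ with

$${\rm Re}\,\big\langle D^{j_1}\psi,N(D^{j_2}\psi,\dots,D^{j_q}\psi)\big\rangle .$$

For $B\subset\{1,\dots,q\}$, put $F_B=\ell\big(\prod_{i\in B}(1+y_i)-1\big)$. Since $S=1+D$ acts on each factor,

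$${\rm Re}\langle\psi,\ell(D)N(\psi)\rangle=\{F_{\{2,\dots,q\}}\},\qquad\ell(\Delta)Q=\{F_{\{1,\dots,q\}}\}.$$

Also, $Y:={\rm Re}\langle N(\psi),\ell(D)\psi\rangle$ equals $\{\ell(y_i)\}$ for every $i$.

The polynomial $F_B-\sum_{i\in B}\ell(y_i)$ has three properties:

- It has no terms of total degree at most $m$, because $\ell$ truncates $\log(1+y)$.
- Its degree in each variable is at most $m$.
- At $y_i=1/20$, the absolute values of its terms sum to at most $-\log(2-1.05^6)-6\log0.95<1$.

For $j\le m$, Lemma 1 gives $\|D^j\psi\|_X\le R(20e)^{-j}$. By Hölder's inequality, $\{F_B\}-|B|Y$ therefore has $L^1$ norm at most $R^qe^{-m}$ on $[t,t+\pi]$. The main terms in (B2) cancel, since $pY-Y-(p-1)Y=0$. Hence

$$\int_t^{t+\pi}|\dot{\mathcal E}|\,dt'\le2R^qe^{-m}.\tag{B3}$$

**The leading part of $\mathcal E$.** By (4),

$$-\frac1g{\rm Im}\langle\psi(t),D^{j+1}\psi(t)\rangle={\rm Re}\int_0^\pi\big\langle U(t')\psi(t),\,[D^jN(\psi)](t+t')\big\rangle dt' .$$

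For $j=0$, Eq. (B1) shows that this equals $\|\psi(t)\|_*^q+O(\varepsilon\varrho^q)$. The same is true of $\int_t^{t+\pi}Q\,dt'$.

For $j\ge1$, the Leibniz rule and (7) give, on one period,

$$\|D^jN(\psi)\|_{L^{q'}_{t,x}}\le R^pj!\,(q\kappa)^j,\qquad\|\Delta^jQ\|_{L^1}\le R^qj!\,(q\kappa)^j .$$

Because $mq\kappa\le\frac12$, we have $\sum_{j=1}^mj!(q\kappa)^j\le2q\kappa$. Consequently,

$$\mathcal E(t)=\frac2q\|\psi(t)\|_*^q+O(\varepsilon\varrho^q).\tag{B4}$$

**Conclusion.** As long as $\|\psi\|_*\le2\varrho$ on $[0,t]$, Eqs. (B3) and (B4) give

$$\big|\,\|\psi(t)\|_*^q-\varrho^q\big|\le C\varrho^q\big(\varepsilon+(1+t)e^{-m}\big).$$

For $t\le e^{m/2}$ the right side is $O(\varepsilon\varrho^q)$. By continuity, $\|\psi\|_*$ cannot reach $2\varrho$ before that time. The solution thus exists on $[0,e^{m/2}]$ with $\|\psi\|_X\le R\le C\sqrt M$.

For small $c$, this interval contains $[0,T_*+(2/\kappa+2)\pi]$. Lemmas 1 and 2 complete the proof. ∎

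## Appendix C: Exact spectral lines

We prove Theorem 4.

**A virial inequality.** The solution is global [12] and stays in the set

$$\mathcal B=\{u:\|u\|_2^2=M,\ \|u\|_\Sigma^2\le M+H\},$$

which is compact in $L^2$. Along some sequence $T_j\to\infty$, the time averages of the point masses at $\psi(t)$ converge weakly to a probability measure $\nu$ on $\mathcal B$.

Energy could escape to high modes in this limit, so we use a localized virial identity. Let $w=r\sqrt{r^2+|x|^2}$, whose Hessian satisfies $0\le w''\le1$. Then

$$\frac d{dt}{\rm Im}\int\bar\psi\,\nabla w\cdot\nabla\psi=\int\Big[\nabla\bar\psi\cdot w''\nabla\psi-\big(x\cdot\nabla w+\tfrac14\nabla^4w\big)|\psi|^2+g\frac{p-1}q(\nabla^2w)|\psi|^q\Big].$$

The left side has zero long-time average. The first term on the right is lower semicontinuous on $\mathcal B$. The other terms are continuous there, because $|\nabla w|\le r$ and the exponent $q$ is subcritical. The $\nu$-average of the right side is therefore nonpositive. Letting $r\to\infty$ by dominated convergence gives

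$$Z:=\int\big(\|xu\|_2^2-\|\nabla u\|_2^2\big)d\nu\ \ge\ gd\,\frac{p-1}q\int\|u\|_q^q\,d\nu>0 .\tag{C1}$$

**Displacement transfers lines to $I_0$.** By (A2), the lowest occupation of $\psi^z$ is

$$I_0^z(t)=e^{-|z|^2}\sum_{n,l}\frac{(-\bar z)^n(-z)^l}{\sqrt{n!\,l!}}\,\alpha_n(t)\bar\alpha_l(t).$$

The series converges absolutely and uniformly in $t$.

Suppose that one product $\alpha_n\bar\alpha_l$ has a line at $\omega$. By a diagonal argument, choose a sequence of windows along which the averages of all products $e^{i\omega t}\alpha_{n'}\bar\alpha_{l'}$ converge, with a nonzero limit for the chosen one.

Along this sequence, $e^{|z|^2}\hat I_0^z(\omega,T)$ tends to an everywhere convergent power series in $z,\bar z$ with a nonzero coefficient. Its zero set has measure zero. Thus $I_0^z$ has a line at $\omega$ for almost every $z$.

**Proof of (i).** Write $u_n=\langle f_n,u\rangle$, and let $\mathbf e_i$ be the unit multi-indices. Then

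$$\|xu\|_2^2-\|\nabla u\|_2^2=2\,{\rm Re}\sum_{i,n}\sqrt{(n_i+1)(n_i+2)}\;u_n\bar u_{n+2\mathbf e_i}.$$

The sum of the absolute values is bounded on $\mathcal B$. By (C1), some $\int u_n\bar u_{n+2\mathbf e_i}\,d\nu$ is nonzero. This number is the limit along $T_j$ of the averages of $e^{2it}\alpha_n\bar\alpha_{n+2\mathbf e_i}$. The displacement step now proves (i).

**Proof of (ii).** Fix $k\ge1$ and a mode $n$. Define an operator-valued function of $\sigma$ by

$$G(\sigma(t))=\lambda(t)^2e^{2ikt}\,|L_t^*f_n\rangle\langle L_t^*f_n| .$$

It has period $\pi$. It is real analytic in operator norm, because $L_t^*f_n$ is a polynomial times a decaying Gaussian with analytic coefficients, and $\sigma$ is an analytic diffeomorphism.

For the solution (11), the substitution $t'=\sigma(t)+\theta$ gives

$$\hat I_n(2k,T)=\frac1T\int_0^T\langle\psi(t'),G(t'-\theta)\psi(t')\rangle\,dt'+O(1/T).$$

As functions of $\theta$, these averages are holomorphic and uniformly bounded in a strip around the real axis. By Montel's theorem they converge, along a subsequence of $T_j$, to an analytic periodic function. Its mean over $\theta$ is

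$$m_{nk}=\frac1\pi\int_0^\pi e^{2ikt}\int|\langle f_n,L_tu\rangle|^2\,d\nu\,dt .$$

Direct differentiation of $L_tu$ gives

$$\begin{aligned}2\langle L_tu,hL_tu\rangle={}&(\dot\lambda^2+\lambda^2+\lambda^{-2})\|xu\|_2^2+\lambda^{-2}\big(\|\nabla u\|_2^2-\|xu\|_2^2\big)\\&+\frac{2\dot\lambda}\lambda\,{\rm Im}\int\bar u\,x\cdot\nabla u .\end{aligned}$$

The first coefficient is constant in $t$, and the last is odd. Integrating against $\cos2kt$ and $\nu$ therefore yields

$${\rm Re}\sum_nE_nm_{nk}=-\tfrac12b^kZ\neq0 .$$

For each $k$, some $m_{nk}$ is thus nonzero, and the corresponding analytic function of $\theta$ has at most countably many zeros. Outside the union of these zero sets, for every $k$ some occupation of $\psi_\theta$ has a line at $2k$.

Apply the displacement step to $\psi_\theta$ for each $k$, and discard a countable union of null sets of $z$. Since $I_0$ is real, the lines at $-2k$ follow. ∎
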